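# Impurities in a one-dimensional Bose gas: error bounds for the mean-field approach

Claude

*Autonomous unpublished manuscript*

## Abstract

**Flow-equation calculations for mesoscopic systems suggest that the mean-field approximation describes impurities in a weakly interacting one-dimensional Bose gas at any boson-impurity coupling [1]. We prove this for static impurities, with error bounds that are independent of the size of the system. The proof assumes neither condensation nor integrability, and it gives a pointwise bound on the density in an arbitrary external potential.**

**For one repulsive impurity of any strength, the error of the mean-field density is at most of order $\sqrt\gamma$ times the bulk density, where $\gamma$ is the Lieb-Liniger parameter.**

**For any number of repulsive impurities, the error of the mean-field impurity energy is at most a universal constant times the chemical potential per impurity, for all positions and strengths. Both orders are optimal. We obtain corresponding bounds for attractive impurities.**

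## 1 Introduction

A one-dimensional Bose gas has no condensate in the thermodynamic limit. Nevertheless, the mean-field approximation (MFA) is the standard tool for calculating the energy of impurities in this gas and their induced interaction [1–4]. Brauneis, Hammer, Lemeshko and Volosniev [1] tested the MFA against flow equations for mesoscopic rings. They concluded that it works at all boson-impurity couplings if the boson-boson interaction is weak. They also noted that a proof was missing, and that their error bars could not be extrapolated to the thermodynamic limit.

Further support has since come from Monte Carlo calculations [3]. Leading quantum corrections have been calculated for particular arrangements of impurities [4–6], without bounds on the neglected terms. The Bethe ansatz gives the energy of a single impenetrable impurity [7].

The closest rigorous result known to us is that of Seiringer, Yngvason and Zagrebnov [8]. For $N$ bosons in a box of length $L$ with any non-negative potential, they bound the relative error of the *total* mean-field energy by a constant times $N^{-1/3}L/\xi$, where $\xi\lesssim L$ is the healing length. This bound grows with $L$ at fixed density, so it cannot resolve an impurity in a large system.

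Here we derive bounds that survive the thermodynamic limit. The idea is to show that the exact ground state has little energy in excess of the mean-field value in *every* region of about a healing length. Otherwise one could lower its energy by measuring the phase at the edges of the region and refilling the interior with a coherent state.

Section 2 presents the method and the general density bound, Eq. (13). Section 3 applies it to a single impurity. Section 4 treats several impurities and contains the energy bound, Eq. (22). Section 5 concludes. Appendix A proves the estimates on which the method rests, and Appendix B supplies the step from fixed chemical potential to fixed particle number.

## 2 Local Energy Method

We set $\hbar$ and the boson mass to one, and write $|O|^2=O^\dagger O$ for operators. Bosons with coupling $g>0$ on a ring of length $L$ are described by

$$
K=\int\Big[\tfrac12|\psi'|^2+(V-\mu)|\psi|^2+\tfrac g2|\psi^2|^2\Big]dx .\tag{1}
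$$

The potential $V$ is any bounded function plus finitely many terms $c_j\delta(x-y_j)$ of either sign. Let $E(V)$ be the lowest eigenvalue of $K$ in Fock space. Let $\Omega$ be any ground state with a definite particle number, and $\rho(x)$ its density.

The symbols $C$ and $\lesssim$ always refer to *universal* constants, independent of $g,\mu,L$ and $V$. All bounds therefore persist for $c_j\to\infty$, which is how we define an impenetrable impurity.

### 2.1 Reference state

The MFA replaces $\psi$ by the function $\varphi\ge0$ that minimizes Eq. (1). It satisfies

$$
-\tfrac12\varphi''+(V-\mu)\varphi+g\varphi^3=0,\qquad E^{MF}=-\tfrac g2\int\varphi^4dx .\tag{2}
$$

If $-\frac12\partial_x^2+V-\mu\geq0$, then $\varphi=0$ and $E=E^{MF}=0$. Otherwise $\varphi$ is positive and Lipschitz continuous, which we now assume.

We factor $\varphi$ out of the field, as is common in Ginzburg-Landau theory [9], and define

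$$
u=\frac\psi\varphi,\quad ds=\frac{dx}{\varphi^2},\quad d\nu=g\varphi^4dx,\quad T_I=\int_I|u_s|^2ds,\quad X_m=|u^2|^2-2m|u|^2+m^2 .\tag{3}
$$

Here $u_s=\partial u/\partial s$ and $I$ is an arc. We abbreviate $X=X_1$. Equation (2) gives the exact decomposition

$$
K=E^{MF}+\mathcal K_\varphi,\qquad \mathcal K_\varphi=\tfrac12T_{\rm ring}+\tfrac12\int X\,d\nu .\tag{4}
$$

The quadratic form $\mathcal K_\varphi$ makes sense for *any* positive Lipschitz function $\varphi$, and our estimates hold in this generality. Its ground-state energy $\mathcal E(\varphi)$ is non-positive, because the coherent state with amplitude $\varphi$ has zero energy. We put $\tilde K=\mathcal K_\varphi-\mathcal E(\varphi)\ge0$, and let $\Lambda$ be any number with $g\varphi^2\le\Lambda$ everywhere.

### 2.2 Cells

We measure the size of an arc by a Bargmann-type integral,

$$
B(I)=\min_{x_*\in I}\int_I|s(x)-s(x_*)|\,d\nu(x).\tag{5}
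$$

This quantity is continuous in the endpoints, increases with $I$, and is superadditive when $I$ is subdivided.

Going once around the ring, we cut it into *cells* $I_k$ with $B(I_k)=1/12$. The last cell may have a smaller $B$ and is then called incomplete. In a uniform gas, the length of a cell is of the order of the healing length.

Deviations from the MFA are described by the signed measure

$$
dW=\langle\psi^\dagger(x)\tilde K\psi(x)\rangle\,dx+\tfrac12\langle|u_s|^2\rangle\,ds+\langle X\rangle\,d\nu,\tag{6}
$$

with averages taken in $\Omega$. Appendix A proves two estimates.

*For every cell and every bounded function $f$,*

$$
\langle T_{I_k}\rangle\lesssim\Lambda,\qquad \Big|\int_{I_k}f\,dW\Big|\lesssim\Lambda\sup_{I_k}|f| .\tag{7}
$$

*If another reference function $\tilde\varphi$ equals $\varphi$ outside $k\geq1$ cells of $\varphi$, then*

$$
\mathcal E(\tilde\varphi)\le\mathcal E(\varphi)+Ck\Lambda .\tag{8}
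$$

### 2.3 Observables

We single out one coordinate in the weak form of the Schrödinger equation for $\Omega$. For any test function $\Theta(x;x_2,\dots,x_N)$ in the Sobolev space $H^1$, symmetric in $x_2,\dots,x_N$, this gives

$$
\int\langle\Theta,\tilde Ku\Omega\rangle\varphi^2dx+\tfrac12\int\langle\Theta_s,u_s\Omega\rangle ds+\int\big[\langle u\Theta,u^2\Omega\rangle-\langle\Theta,u\Omega\rangle\big]d\nu=0 .\tag{9}
$$

Here $\Theta(x)$ is regarded as an $(N-1)$-particle vector, and all fields are taken at $x$.

Let $q=\langle|u|^2\rangle-1=\rho/\varphi^2-1$. The choice $\Theta=fu\Omega$, with $f$ real and Lipschitz, yields

$$
\tfrac14\int f_sq_s\,ds+\int fq\,d\nu=-\int f\,dW .\tag{10}
$$

Thus $q$ solves a linear equation with source $W$. To solve it at a point $x_0$, we take the periodic function $\chi$ with

$$
-\tfrac14\chi_{ss}+\chi\frac{d\nu}{ds}=\sigma\,\delta\big(s-s(x_0)\big),\qquad\chi(x_0)=1 .\tag{11}
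$$

It satisfies $0<\chi\le1$, and

$$
\sigma=\int\chi\,d\nu=\tfrac14\int\chi_s^2ds+\int\chi^2d\nu=\frac{\varphi^2(x_0)}{2G(x_0,x_0)} .\tag{12}
$$

Here $G$ is the Green's function of $-\frac12\partial_x^2+V-\mu+3g\varphi^2$. The last equality follows by applying this operator to $\varphi\chi$.

Equation (10) with $f=\chi$ reads $\sigma q(x_0)=-\int\chi\,dW$. In Appendix A.5 we show that $|\int\chi\,dW|\lesssim\Lambda$. This proves our first main result: *for all $g,\mu,L,V$ and every $x$,*

$$
\boxed{\;|\rho(x)-\varphi^2(x)|\le C\,\Lambda\,G(x,x).\;}\tag{13}
$$

The right-hand side involves only mean-field quantities. In particular, $G(x,x)=-\partial_t\ln\varphi(x)$ is the response to an added potential $t\delta(\cdot-x)$.

To estimate $G$, take an arc $J$ containing $x_0=x$. Either $\chi\ge1/2$ on $J$, or $\chi$ drops by $1/2$ within $J$. In both cases Eq. (12) gives

$$
G(x,x)\le\varphi^2(x)\Big[8\int_J ds+\frac2{\nu(J)}\Big].\tag{14}
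$$

We also need the dependence of $\mathcal E$ on the reference function. For $\varphi_t=\varphi e^{tf/2}$, the energy is locally Lipschitz in $t$. The Hellmann-Feynman theorem and Eq. (10), applied to $\varphi_t$, give for almost all $t$

$$
\frac{d\mathcal E(\varphi_t)}{dt}=-\tfrac14\int f_sq_s\,ds-\int fq\,d\nu=\int f\,dW .\tag{15}
$$

## 3 A Bose Gas with a Single Impurity Atom

From now on $\mu>0$. We write $\rho_0=\varphi_0^2=\mu/g$, $\xi=\mu^{-1/2}$ and $\gamma=g/\rho_0$, so that $\sqrt\mu=\sqrt\gamma\rho_0$.

### 3.1 Reference state

The following facts hold for $V=\sum_jc_j\delta(x-y_j)$ with any number of impurities.

If all $c_j\ge0$, the maximum principle gives $\varphi\le\varphi_0$. We may then take $\Lambda=\mu$, and $\varphi$ is concave between impurities.

For couplings of either sign, consider an impurity-free arc $0<t<\ell$ with $\ell>\pi\xi/\sqrt2$. On this arc

$$
\sqrt{1-\frac{\pi^2\xi^2}{2\ell^2}}\,\sin\frac{\pi t}\ell\le\frac\varphi{\varphi_0}\le\coth\frac t\xi+\coth\frac{\ell-t}\xi-1,\tag{16}
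$$

because the two sides, multiplied by $\varphi_0$, are a subsolution and a supersolution of Eq. (2).

Let $Z$ be the set of points within $2\xi$ of an impurity. Taking $\ell=4\xi$ shows that $0.8\le\varphi/\varphi_0\le1.1$ outside $Z$. There we have $(\varphi-\varphi_0)''=2g\varphi(\varphi+\varphi_0)(\varphi-\varphi_0)$, with a coefficient larger than $\mu$. The maximum principle then gives

$$
|\varphi(x)/\varphi_0-1|\lesssim\sum_je^{-|x-y_j|/\xi}\qquad(x\notin Z),\tag{17}
$$

where distances are measured along the ring.

### 3.2 Density

Let the impurity be repulsive, and let $L\ge3\xi$. Every point $x$ belongs to a closed arc of length $3\xi$ with no impurity in its interior. By Eq. (16), $\varphi^2\ge\rho_0/3$ on the middle third of this arc. By concavity, $\varphi^2\ge\varphi^2(x)/3$ between $x$ and the middle third.

Equation (14) therefore gives $G(x,x)\lesssim\xi$, and Eq. (13) becomes

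$$
\sup_x|\rho(x)-\varphi^2(x)|\lesssim\sqrt\gamma\,\rho_0\qquad\text{for all }0\le c\le\infty .\tag{18}
$$

The order cannot be improved, since already the uniform gas has $\rho=\rho_0(1+\sqrt\gamma/\pi+\dots)$ [10].

A similar estimate holds for an arbitrary potential $V\ge0$ when $L\ge\xi$. For later use, we allow an additional term $t\delta(\cdot-x)$ with $|t|\le\sqrt\mu/2$.

On one side of $x$, the outward slope of $\varphi$ is at least $-|t|\varphi(x)$. Away from $x$ we have $\varphi''\ge-2\mu\varphi$. Comparison with the harmonic equation shows that $\varphi\ge\varphi(x)/2$ over a distance $\xi/2$ on that side. Equation (14) then gives

$$
\varphi^2(x)\,G(x,x)\lesssim\xi\,[\varphi^2(x)+\rho_0].\tag{19}
$$

For $t=0$ it follows that $|\rho-\varphi^2|\lesssim\sqrt\gamma\,\rho_0^2/\varphi^2$. Hence the accuracy (18) extends to any non-negative trap, lattice or disorder potential, at all points where $\varphi^2$ is comparable to $\rho_0$.

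### 3.3 Phase fluctuations

As in Ref. [1], we define $\delta\Phi_{xy}$ by $\langle\psi^\dagger(x)\psi(y)\rangle=\sqrt{\rho(x)\rho(y)}\,e^{-\delta\Phi_{xy}/2}$. The Cauchy-Schwarz inequality gives

$$
1-e^{-\delta\Phi_{xy}/2}\le\frac{\langle|u(x)-u(y)|^2\rangle}{2\sqrt{(1+q(x))(1+q(y))}}\le\frac{|s(x)-s(y)|\,\langle T_{[x,y]}\rangle}{2\sqrt{(1+q(x))(1+q(y))}} .\tag{20}
$$

For a repulsive impurity, take an arc $[x,y]$ of length $r\xi$ on which $\varphi\ge\varphi_0/2$. It meets at most $C(1+r)$ cells. Equations (7) and (18) imply $\delta\Phi_{xy}\lesssim\sqrt\gamma\,r(1+r)$ whenever $\sqrt\gamma(1+r)^2$ is sufficiently small. The gas is thus coherent on the scale of the polaron, however long the ring is.

### 3.4 Contact parameter

For $c\geq0$, Eq. (18) includes the density at the impurity. Now take an attractive impurity at the origin. Then $\varphi\ge\varphi_0$ is largest at the origin, and we choose $\Lambda=g\varphi^2(0)$.

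The first integral of Eq. (2) gives $|\varphi'|\le\sqrt g\,\varphi^2\le\sqrt\Lambda\,\varphi$. This implies $|c|\le\sqrt\Lambda$. It also implies $G(0,0)\lesssim\Lambda^{-1/2}$ for $L\geq\xi$, by Eq. (14) with an arc of length $\Lambda^{-1/2}$. Therefore

$$
\Big|\frac{\rho(0)}{\varphi^2(0)}-1\Big|\lesssim\frac g{\sqrt\Lambda}\le\min\Big\{\sqrt\gamma,\frac g{|c|}\Big\}.\tag{21}
$$

Reference [1] expected strong attraction to degrade the MFA. For a static impurity at fixed $\mu>0$, the relative error of the contact parameter in fact vanishes as $c\to-\infty$.

## 4 A Bose Gas with Two or More Impurity Atoms

### 4.1 Energy

Let $V=\sum_{j=1}^nc_j\delta(x-y_j)$ with $n\geq1$. Define $\Delta=E(V)-E(0)$, and let $\Delta^{MF}$ be its mean-field value. Put $\Lambda=\max\{\mu,\,g\max\varphi^2\}$.

Our second main result is that *for all $g$ and $L$, all positions $y_j$, and all $c_j\in(-\infty,\infty]$,*

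$$
\boxed{\;|\Delta-\Delta^{MF}|\le C\,n\,\mu\,(\Lambda/\mu)^{3/2}.\;}\tag{22}
$$

*For repulsive impurities the right-hand side is $Cn\mu$.*

By Eq. (4), we have to bound $|\mathcal E(\varphi)-\mathcal E(\varphi_0)|$. We compare both terms with $\mathcal E(\tilde\varphi)$, where

$$
\tilde\varphi=\min\{\max\{\varphi,\varphi_0/2\},\,2\varphi_0\}.
$$

*Comparison of $\varphi$ and $\tilde\varphi$.* These functions agree outside $Z$, so we count the cells that meet $Z$.

On an impurity-free arc of length $\ell$ we have $(\ln\varphi)''\le2\Lambda$. Hence $\varphi\, e^{-\Lambda t^2}$ is log-concave, where $t\in[0,\ell]$ is the coordinate along the arc. Let $x_*$ be its maximum point. For $x'$ between $x$ and $x_*$ we then have $\varphi(x')\ge e^{-\Lambda\ell^2}\varphi(x)$, which gives $B\le\Lambda\ell^2e^{2\Lambda\ell^2}$.

A complete cell without impurities therefore has length $\gtrsim\Lambda^{-1/2}$. It follows that at most $Cn\sqrt{\Lambda/\mu}$ cells of $\varphi$ meet $Z$.

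For any reference function between $\varphi_0/2$ and $2\varphi_0$ we have $B\le64\mu\ell^2$, so its complete cells have length $\gtrsim\xi$. Thus at most $Cn$ cells of $\tilde\varphi$ meet $Z$. Using Eq. (8) in both directions, we obtain

$$
|\mathcal E(\varphi)-\mathcal E(\tilde\varphi)|\lesssim n\Lambda\sqrt{\Lambda/\mu}.
$$

*Comparison of $\tilde\varphi$ and $\varphi_0$.* Put $f=2\ln(\tilde\varphi/\varphi_0)$ and $\varphi_t=\varphi_0e^{tf/2}$ for $0\le t\le1$. The function $f$ is bounded by $2\ln2$, so Eq. (17) gives $|f|\lesssim\sum_je^{-|x-y_j|/\xi}$ on the whole ring.

Each $\varphi_t$ lies between $\varphi_0/2$ and $2\varphi_0$. Equations (15) and (7) yield

$$
\Big|\frac{d\mathcal E(\varphi_t)}{dt}\Big|\lesssim\mu\sum_k\sup_{I_k}|f|\lesssim n\mu .
$$

Integration over $t$ proves Eq. (22) when $\varphi>0$.

If $\varphi=0$, no gap between impurities exceeds $\pi\xi/\sqrt2$, and so $L\le3n\xi$. The error is then $|\mathcal E(\varphi_0)|\lesssim n\mu$ by Eq. (A6). This completes the proof.

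For one repulsive impurity and $L\geq3\xi$, we can also bound the relative error. Integrating Eq. (18) over the coupling and combining it with Eq. (22) gives $|\Delta-\Delta^{MF}|\lesssim\sqrt\gamma\rho_0\min\{c,1/\xi\}$. Since $G\lesssim\xi$, we also have $\Delta^{MF}=\int_0^c\varphi^2(0)\,dc'\gtrsim\rho_0\min\{c,1/\xi\}$. The mean-field self-energy thus has relative error $O(\sqrt\gamma)$, uniformly for $0<c\le\infty$.

### 4.2 Density

Let all impurities be repulsive. The proof of Eq. (18) applies unchanged throughout every gap of length at least $3\xi$.

A shorter gap between strong barriers can be close to the threshold at which it starts to fill, and $G$ is then large. A weaker bound covers this case too.

Let $\gamma\le1$ and $L\geq\xi$, and add a potential $t\delta(\cdot-x)$ with $|t|\le\sqrt\mu/2$. By Eq. (19), $\varphi^2(x)$ changes by $O(|t|\xi\rho_0)$. A maximum of $\varphi$ above $\varphi_0$ can occur only at $x$, so $\Lambda\lesssim\mu$. The variational principle and Eq. (22) give

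$$
t\rho(x)\ge E\big(V+t\delta(\cdot-x)\big)-E(V)=t\varphi^2(x)+O(t^2\xi\rho_0+n\mu).
$$

Choosing $t=\pm\gamma^{1/4}\sqrt\mu/2$, we find for every arrangement of repulsive impurities

$$
\sup_x|\rho(x)-\varphi^2(x)|\lesssim n\,\gamma^{1/4}\rho_0 .\tag{23}
$$

### 4.3 Approaching the thermodynamic limit

Reference [1] works at fixed particle number. Let $E_N(V)$ be the $N$-particle ground-state energy without the term $-\mu N$.

This energy is convex in $N$ (Appendix B). Hence there are chemical potentials $\mu_-$ and $\mu_+$ at which $N$ is the optimal particle number without and with impurities, respectively. The variational principle gives

$$
\Delta(\mu_-)\le E_N(V)-E_N(0)\le\Delta(\mu_+).
$$

Now let $L\to\infty$ at fixed $\rho=N/L$, with $\gamma=g/\rho$ small. By Eq. (22), the impurities do not change the limiting pressure. Both $\mu_\pm$ therefore tend to the Lieb-Liniger value $g\rho\,[1+O(\sqrt\gamma)]$ [10].

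Equation (17) gives $|\partial_\mu\Delta^{MF}|=|\int(\rho_0-\varphi^2)dx|\lesssim n\xi\Lambda/g$. Evaluating $\Delta^{MF}$ at $\mu=g\rho$ thus costs only $O(n\Lambda)$, which is within the bound (22).

Consider the set-up of Ref. [1]: an impenetrable impurity, and a second impurity of strength $c_2$ at distance $d$. The induced potential $\epsilon_2(d)$ is the energy needed to switch on $c_2$. For $c_2<0$, the single-impurity solution on the line is a supersolution of Eq. (2), which gives $\Lambda\le2\mu+c_2^2$.

In units with $\rho=1$, we conclude that *for all $d$,*

$$
\limsup_{L\to\infty}|\epsilon_2(d)-\epsilon_2^{MF}(d)|\lesssim
\begin{cases}\gamma,&0\le c_2\le\infty,\\[2pt] \gamma\,(1+c_2^2/\gamma)^{3/2},&c_2<0.\end{cases}\tag{24}
$$

For comparison, $\epsilon_2^{MF}$ is of order $\sqrt\gamma$ when $c_2\gtrsim\sqrt\gamma$ and $d\gtrsim\xi$. Equation (24) bounds an absolute error. It is therefore compatible with the small fluctuation-induced tails that dominate the $d$-dependence at large distances [4, 5].

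The order $\gamma$ per repulsive impurity is optimal. The Bethe-ansatz energy of one impenetrable impurity is $\frac43\sqrt\gamma-\frac14\gamma+O(\gamma^{3/2})$ [7], whereas the MFA gives only the first term.

## 5 Summary and Outlook

We have proved that the MFA becomes exact for static impurities as $\gamma\to0$, both for the energy and for the density. For repulsive impurities the bounds are uniform in the couplings, the positions and the size of the ring. The ring may be much longer than the phase coherence length, a regime excluded by the calculations of Ref. [1]. The density bound (13) holds in an arbitrary external potential.

Three questions are left open here. First, the universal constants can be extracted from the proofs, but we have not optimized them. Our results fix the order of the error and do not certify a particular accuracy at, say, $\gamma=0.02$. Second, we do not know whether the exponent $1/4$ in Eq. (23), needed only for short gaps, is optimal. Third, we make no claim about impurities of finite mass. Their recoil term in the co-moving frame is non-local, whereas our argument uses the locality of Eq. (4).

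## A Details on the Method

Several ingredients are borrowed. Measuring part of a bosonic system in a coherent-state basis underlies quantitative de Finetti theorems [11, 12]. The iteration in Sec. A.4 is Widman's hole-filling argument [13]; see Ref. [14] for a related iteration in quantum lattice systems. The test function in Sec. A.5 is that of the Caccioppoli inequality.

### A.1 Reading out the field

A beam splitter with transmission amplitude $0\le\theta(x)\le1$ is an isometry $S$ from Fock space into the product of two Fock spaces. It is defined by

$$
\psi_1S=\theta S\psi,\qquad \psi_2S=\sqrt{1-\theta^2}\,S\psi .
$$

Where $\theta>0$, the transmitted field $\psi_1/(\theta\varphi)$ has the same normal-ordered moments as $u$. We keep the name $u$ for it.

Let $d\sigma\le2\Lambda(1-\theta^2)\varphi^2dx$ be a positive measure with total mass $\sigma$, and put $\bar u=\sigma^{-1}\int u\,d\sigma$. On the second output, $\bar u$ is represented by

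$$
\beta=\frac1\sigma\int\frac{\psi_2\,d\sigma}{\varphi\sqrt{1-\theta^2}},\qquad[\beta,\beta^\dagger]\le h\equiv\frac{2\Lambda}\sigma .
$$

We measure $\beta$ in its coherent-state basis (heterodyne detection). We then add independent complex Gaussian noise of variance $h-[\beta,\beta^\dagger]$ to the outcome. The resulting number $z$ is called a *reading* of $\bar u$.

Let $\langle\cdot\rangle_z$ be the conditional state of the transmitted field, and $\mathbb E$ the average over $z$. Heterodyne detection produces anti-normal-ordered moments. Normal ordering them gives, for $U=u(x)$ or $U=\bar u$,

$$
\begin{aligned}
\mathbb E\langle|U-z|^2\rangle_z&=\langle|U-\bar u|^2\rangle+h,\\
\mathbb E\,|z|^2\langle|u|^2\rangle_z&=\langle|\bar uu|^2\rangle+h\langle|u|^2\rangle,\\
\mathbb E|z|^4&=\langle|\bar u^2|^2\rangle+4h\langle|\bar u|^2\rangle+2h^2 .
\end{aligned}\tag{A1}
$$

The distribution of $z$ does not depend on $\theta$, because $\mathbb Ee^{kz^*-k^*z}=\langle e^{k\bar u^\dagger}e^{-k^*\bar u}\rangle e^{-h|k|^2}$.

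### A.2 Lower bound on an arc

Let $0\le d\sigma\le\Lambda\varphi^2dx$ on an arc $I$. Write $T=T_I$, and let $B$ and $x_*$ be given by Eq. (5) with $\sigma$ in place of $\nu$. We claim that every state with bounded particle number and finite $\langle T\rangle$ satisfies

$$
\int_I\langle X\rangle d\sigma+6B\langle T\rangle+52\Lambda\ge\frac\sigma2\,\mathbb E(|z|-1)^2 .\tag{A2}
$$

Take $\theta^2=1/2$, so that the transmitted field obeys $[u(x),u^\dagger(y)]=2\delta(x-y)/\varphi^2$. Fix $z$, and put

$$
\zeta=u-z,\qquad v=u-\bar u,\qquad D=\sigma\langle|\bar u-z|^2\rangle_z .
$$

The Cauchy-Schwarz inequality gives

$$
\int\langle|v|^2\rangle_zd\sigma\le\int\langle|u-u(x_*)|^2\rangle_zd\sigma\le B\langle T\rangle_z .
$$

Next we bound the pair term. Let $I(s)$ be the part of $I$ beyond $s$, as seen from $x_*$, so that $\int\sigma(I(s))\,ds=B$. Put $F(s)=\int_{I(s)}v\,d\sigma$. Since $\int v\,d\sigma=0$, we have

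$$
\int v^2d\sigma=\int v\,[u-u(x_*)]\,d\sigma=\int\operatorname{sgn}\big(s-s(x_*)\big)F(s)\,u_s\,ds .
$$

Moreover,

$$
\langle FF^\dagger\rangle_z=\langle|F|^2\rangle_z+[F,F^\dagger]\le\sigma(I(s))\,\big(B\langle T\rangle_z+2\Lambda\big).
$$

Another use of the Cauchy-Schwarz inequality gives $|\int\langle v^2\rangle_zd\sigma|\le B\langle T\rangle_z+\Lambda$. In the same way, $\sigma|\langle(\bar u-z)^2\rangle_z|\le D+\Lambda$. Hence

$$
\int\langle|\zeta|^2\rangle_zd\sigma\le B\langle T\rangle_z+D,\qquad\Big|\int\langle\zeta^2\rangle_zd\sigma\Big|\le B\langle T\rangle_z+D+2\Lambda .\tag{A3}
$$

Now define the numbers

$$
t=\min\{|z|^2-1,1\},\qquad p=(1+t)z^2/|z|^2,\qquad \kappa=t(|z|^2-1).
$$

They satisfy $|p|\le2$, $t^2\le\kappa$, $t^2|z|^2\le2\kappa$ and $(|z|-1)^2\le\kappa$. The inequality $|u^2-p|^2\ge0$ is equivalent to

$$
X\ge2\kappa-t^2+4t\operatorname{Re}(z^*\zeta)+2\operatorname{Re}(p^*\zeta^2)-2|\zeta|^2 .
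$$

After integration with $d\sigma$, the term linear in $\zeta$ is at least $-\sigma\kappa/2-16D$. Together with Eq. (A3), this gives

$$
\int\langle X\rangle_zd\sigma\ge\sigma\kappa/2-6B\langle T\rangle_z-22D-8\Lambda .
$$

Equation (A1) gives $\mathbb ED=2\Lambda$, so averaging over $z$ proves Eq. (A2).

In particular, on a cell and for $0\le f\le1$,

$$
\int_{I_k}f\langle X\rangle d\nu\ge-\tfrac12\langle T_{I_k}\rangle-52\Lambda .\tag{A4}
$$

The proof did not use the relation between $s$ and $\varphi$. We may therefore replace $(u,d\sigma,\Lambda)$ by $(u/\sqrt m,\,m^2d\sigma,\,m\Lambda)$ for any $m>0$. This gives $\int\langle X_m\rangle d\sigma\ge-6mB\langle T\rangle-52m\Lambda$.

By superadditivity, a cell splits into at most $1+m/2$ arcs with $6mB\le1$. Summing over these arcs, we find

$$
\int_{I_k}f\langle X_m\rangle d\nu\ge-\langle T_{I_k}\rangle-52\Lambda\,m(1+m).\tag{A5}
$$

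For the ground state we define

$$
Y_k=\langle T_{I_k}\rangle+\int_{I_k}\langle X\rangle d\nu+52\Lambda\ \ge\ \tfrac12\langle T_{I_k}\rangle,\qquad 2\mathcal E(\varphi)=\sum_k(Y_k-52\Lambda).\tag{A6}
$$

Applying Eq. (A4) to $f$ and to $1-f$ shows that

$$
\Big|\int_{I_k}f\langle X\rangle d\nu\Big|\le Y_k+52\Lambda\qquad(0\le f\le1).\tag{A7}
$$

### A.3 Resetting a block of cells

Let $M$ be a union of blocks of consecutive cells. Each block has two neighbouring cells, and we call the set of these neighbours $\partial M$. We assume that they are complete, distinct and not in $M$. If $\tilde\varphi=\varphi$ outside $M$, we claim that

$$
2\mathcal E(\tilde\varphi)\le2\mathcal E(\varphi)-\sum_{k\in M}Y_k+52\Lambda|M|+C\sum_{k\in\partial M}(Y_k+\Lambda).\tag{A8}
$$

*Trial state.* Consider a right neighbour $I_k$, with outer endpoint $b$. Left neighbours are treated by reflection. Since $B(I_k)=1/12$, there is a point $a\in I_k$ with

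$$
\int_a^b\big(s(b)-s\big)\,d\nu=\tfrac1{12}.
$$

Put $R=s(b)-s(a)$. Let $\theta$ rise linearly in $s$ from $0$ at $a$ to $1$ at $b$. Set $\theta=0$ on the blocks and up to the points $a$, and $\theta=1$ on the rest of the ring.

On $[a,b]$ take $d\sigma=(1-\theta)d\nu$, so that $\sigma=1/(12R)$ and $h=24\Lambda R$. Send $\Omega$ through the beam splitter, and take a reading $z$ in each cell of $\partial M$. These measurements commute.

Put $w=z/|z|$, and extend $w$ across each block as a piecewise constant function with one jump in its interior. Finally, displace the transmitted field coherently by $(1-\theta)w\tilde\varphi$.

The resulting state is coherent where $\theta=0$. Its wave functions therefore change only by a phase when a particle crosses a jump of $w$. Taking the modulus of each pure component removes these discontinuities without increasing the energy. The average energy of this state is thus an upper bound on $\mathcal E(\tilde\varphi)$.

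*Energy.* The energy density is unchanged on average where $\theta=1$, and it vanishes where $\theta=0$. On $[a,b]$ the new relative field acts as $w+\theta\zeta$, where now $\zeta=u-w$.

Equations (A1), (A2), (A6) and (A7) give, at every point of $[a,b]$,

$$
\mathbb E\langle|\zeta|^2\rangle_z\le2\big(R\langle T_{I_k}\rangle+h\big)+2\,\mathbb E(|z|-1)^2\lesssim R\,(Y_k+\Lambda).
$$

Here Eq. (A2) applies because the distribution of $z$ is independent of $\theta$.

The new kinetic term is $\int\mathbb E\langle|\theta u_s+\zeta/R|^2\rangle_zds$, which is therefore $\lesssim Y_k+\Lambda$.

For the interaction, we expand the normal-ordered polynomial $X$ and use $1-\theta^2\ge1-\theta$:

$$
X[w+\theta\zeta]-\theta^2X[w+\zeta]=-\theta^2\big[4(1-\theta)\operatorname{Re}(w^*\zeta^\dagger\zeta^2)+(1-\theta^2)|\zeta^2|^2\big]\le4(1-\theta)|\zeta|^2 .
$$

The last step is $|\zeta^2+2w\zeta|^2\geq0$. We integrate with $d\nu$ and use Eq. (A7) together with $\sigma R=1/12$. The new interaction term is then also $\lesssim Y_k+\Lambda$, which proves Eq. (A8).

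### A.4 Energy in a cell

Suppose that there are $N_c$ cells, and fix one of them. Let $S_j$ be the sum of $Y_k$ over all cells at most $j$ steps away from it, for $j\le J=\lfloor(N_c-1)/2\rfloor$.

Equation (A8) with $\tilde\varphi=\varphi$ gives $S_{j-1}\le C(S_j-S_{j-1})+Cj\Lambda$, and hence

$$
S_{j-1}\le\lambda S_j+j\Lambda,\qquad\lambda=\frac C{C+1}<1 .
$$

The incomplete cell prevents this step for at most one value of $j$, where we use $S_{j-1}\le S_j$ instead.

Since $\mathcal E\le0$, Eq. (A6) gives $S_J\le52\Lambda N_c$. Iterating, we obtain

$$
S_0\le\Lambda\sum_{j\ge1}j\lambda^{j-2}+52\Lambda N_c\lambda^{J-1}\lesssim\Lambda .
$$

Thus

$$
Y_k\lesssim\Lambda\quad\text{for every cell.}\tag{A9}
$$

To prove Eq. (8), mark the $k$ given cells and the incomplete cell. Also mark every unmarked cell whose two neighbours are both marked. This marks at most $2(k+1)$ cells.

If unmarked cells remain, we apply Eqs. (A8) and (A9). Otherwise we use $\mathcal E(\tilde\varphi)\le0\le\mathcal E(\varphi)+26\Lambda N_c$.

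### A.5 Removal energy

Equations (A6), (A7) and (A9) control the last two terms of $W$. It remains to bound the first. With $\chi$ from Eq. (11), we put $d\sigma=\chi\,d\nu$ and show that

$$
\mathcal A\equiv\int\chi\,\langle\psi^\dagger\tilde K\psi\rangle\,dx\lesssim\Lambda .\tag{A10}
$$

*Decay of $\chi$.* Away from $x_0$, the function $\chi$ is convex in $s$. It decreases along two arcs from $x_0$ to its minimum, where $\chi_s=0$. If it decreases across a complete cell $[a,b]$, then

$$
\chi(a)-\chi(b)\ge4\chi(b)\int_a^b\big(s-s(a)\big)d\nu\ge\tfrac13\chi(b).
$$

The maxima $\chi_k=\max_{I_k}\chi$ therefore satisfy $\sum_k\sqrt{\chi_k}\lesssim1$. It follows that

$$
\tilde T\equiv\int\sqrt\chi\,\langle|u_s|^2\rangle ds\lesssim\Lambda,\qquad\Big|\int\langle X\rangle d\sigma\Big|\lesssim\Lambda .\tag{A11}
$$

*Small $\sigma$.* Since $q\ge-1$, we have $\int\chi\,dW=-\sigma q(x_0)\le\sigma$. With Eq. (A11), this proves Eq. (A10) when $\sigma\le C_0\Lambda$, for any fixed $C_0$. From now on we assume $\sigma>C_0\Lambda$, with a universal $C_0\geq2$ chosen below.

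*Weighted Poincaré inequalities.* On each of the two arcs let $H(x)=|\int_{x_0}^x\chi^{-1/2}ds|$. Then $\langle|u(x)-u(x_0)|^2\rangle\le H(x)\tilde T$.

On each arc $|\chi_s|$ decreases, and $\int|\chi_s|\chi^{-1/2}ds\le2$. Hence $|\chi_s|H\le2$. We also use $d\sigma=\chi_{ss}ds/4$ with an integration by parts, and the jump of size $4\sigma$ of $\chi_s$ at $x_0$. This gives

$$
\int H\,d\sigma\le1,\qquad\int\frac{\chi_s^2}{\sqrt\chi}H\,ds\le8,\qquad\int\frac{\chi_s^2}{\sqrt\chi}\,ds\le8\sigma .
$$

The first inequality also implies $\sigma\langle|\bar u-u(x_0)|^2\rangle\le\tilde T$. Consequently,

$$
\int\langle|u-\bar u|^2\rangle d\sigma\le\tilde T,\qquad\int\frac{\chi_s^2}{\sqrt\chi}\langle|u-\bar u|^2\rangle ds\le32\,\tilde T .\tag{A12}
$$

*Quartic terms.* Let $P=\int\langle|\bar uu|^2\rangle d\sigma$ and $Q=\int\langle|u^2|^2\rangle d\sigma$. We use the identities $2|u|^2=X-X_2+3$ and $|u^2|^2=X+2|u|^2-1$. With Eqs. (A5) and (A11), they give

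$$
\int\langle|u|^2\rangle d\sigma\lesssim\sigma,\qquad Q\lesssim\sigma .
$$

Take a reading $z$ of $\bar u$ with $\theta^2=1/2$. In the conditional state, Eq. (A5) holds with $2\Lambda$ in place of $\Lambda$. We use it with $m=|z|^2$ and $f=\chi/\chi_k$, multiply by $\chi_k$, sum over the cells, and average over $z$:

$$
Q-2\,\mathbb E\Big[|z|^2\!\int\langle|u|^2\rangle_zd\sigma\Big]+\sigma\,\mathbb E|z|^4\ge-C\Lambda\,(1+\mathbb E|z|^4).
$$

By Eq. (A1), the average of the bracket is at least $P$. Jensen's inequality gives $\sigma\langle|\bar u^2|^2\rangle\le P$, so that $\sigma\,\mathbb E|z|^4\le P+C\Lambda$. Therefore

$$
P-Q\le C_1\Lambda\,(1+P/\sigma)
$$

with a universal $C_1$ that does not depend on $C_0\ge2$. We choose $C_0\ge2C_1$. This gives first $P\lesssim\sigma$, and then $P-Q\lesssim\Lambda$.

*Conclusion.* Insert $\Theta=\chi\,(u-\bar u)\Omega$ into Eq. (9), and put $b=\int\chi\varphi\,\psi\,dx$. We drop the positive kinetic term and use Eq. (A12) for the terms containing $\chi_s$ and $|u-\bar u|^2$. The mixed quartic term is at most $(P+Q)/2$. The result is

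$$
\mathcal A\le|\langle\bar u^\dagger\tilde Kb\rangle|+\tfrac12(P-Q)+C\Lambda .
$$

Since $\tilde K\ge0$, Jensen's inequality gives $\langle\bar u^\dagger\tilde K\bar u\rangle\le\Lambda\mathcal A/\sigma$.

Adding a particle cannot lower the energy, that is, $\langle b\tilde Kb^\dagger\rangle\ge0$. Together with Eq. (12), this gives

$$
\langle b^\dagger\tilde Kb\rangle\le\langle[b,[\mathcal K_\varphi,b^\dagger]]\rangle=\tfrac12\int\chi_s^2ds+\int\chi^2\big(2\langle|u|^2\rangle-1\big)d\nu\lesssim\sigma .
$$

The Cauchy-Schwarz inequality for the form $\tilde K$ now yields $\mathcal A\le C\sqrt{\Lambda\mathcal A}+C\Lambda$. The quantity $\mathcal A$ is finite because $\Omega\in H^1$, so Eq. (A10) follows. Equations (A10) and (A11) give $|\int\chi\,dW|\lesssim\Lambda$, as required for Eq. (13).

To finish the proof of Eq. (7), add the three functions $\chi$ centred at the two endpoints of a cell and at its point $x_*$. On each of the two sub-arcs, this sum dominates the solution of the homogeneous Eq. (11) with boundary values $1$.

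That solution is at least $1-4B\ge2/3$, because the Dirichlet Green's function of $-\partial_s^2$ is at most $|s-s(x_*)|$. Hence Eq. (A10) implies $\int_{I_k}\langle\psi^\dagger\tilde K\psi\rangle dx\lesssim\Lambda$. With Eqs. (A6), (A7) and (A9), this proves Eq. (7).

## B Convexity in the Particle Number

Convexity of $E_N$ follows from known results on polynomials, and we claim no novelty for it.

A polynomial is called *stable* if it has no zeros when all its variables lie in the open upper half-plane. Borcea and Brändén [15] proved that a linear map on polynomials of degree at most $D$ in each variable preserves stability (or gives zero) if it maps $\prod_i(z_i+w_i)^D$ to a polynomial stable in $(z,w)$.

We discretize the ring and represent a wave function by $\sum\Psi(i_1,\dots,i_N)z_{i_1}\cdots z_{i_N}$. Both parts of the imaginary-time evolution preserve stability:

- The one-body part is an invertible linear substitution with non-negative coefficients.
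- The repulsion on site $i$ multiplies $z_i^k$ by $r^{k(k-1)/2}$, where $0<r<1$. By Laguerre's theorem, $\sum_k\binom Dkr^{k(k-1)/2}z^k$ has only negative zeros. The image of $(z_i+w_i)^D$ is therefore $\prod_j(w_i+a_jz_i)$ with $a_j>0$, which is stable.

By the Trotter formula and Hurwitz's theorem, $e^{-\tau H}(1+\sum_iz_i)^D$ is stable, where $H$ is the lattice Hamiltonian.

Setting all $z_i=z$ gives the real-rooted polynomial $\sum_N\binom DNZ_Nz^N$, where $Z_N=\langle1,e^{-\tau H_N}1\rangle$. Newton's inequalities then give $Z_N^2\ge Z_{N-1}Z_{N+1}$ for $0<N<D$.

Each $N$-particle ground state is positive, so it overlaps with the constant function. The limit $\tau\to\infty$ therefore yields $2E_N\le E_{N-1}+E_{N+1}$. This inequality survives the continuum limit at fixed $N$, as well as the limits $c_j\to\infty$.
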